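# A short proof that the Christensen–Wu model structure does not exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlov's theorem says that the model structure on simplicial sets does not transfer to diffeological spaces along the smooth singular complex, although that functor is a Dwyer–Kan equivalence. We give short, elementary proofs of both assertions. The first uses one explicit curve and one integer cocycle. The second uses a subdivision and one explicit homotopy.

## 1. Introduction

Let $\mathsf{Diff}$ be the category of diffeological spaces, and let
$$A^n=\{u\in\mathbb R^{n+1}:u_0+\dots+u_n=1\}$$
be the extended $n$-simplex. The smooth singular complex $S:\mathsf{Diff}\to\mathsf{sSet}$ is given by $(SX)_n=C^\infty(A^n,X)$. Its left adjoint is $|K|=\operatorname{colim}_{\Delta^n\to K}A^n$.

Call a smooth map $f$ a *weak equivalence* or a *fibration* if $Sf$ is one. Christensen and Wu [CW] conjectured that these classes define a model structure. Pavlov answered this as follows.

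**Theorem** ([P, Theorem 1.1]).

**(a)** *There is no model structure on $\mathsf{Diff}$ with these weak equivalences and fibrations.*

**(b)** *The functor $S$ is a Dwyer–Kan equivalence of relative categories. More precisely, the unit $K\to S|K|$ and the counit $|SX|\to X$ are weak equivalences for every simplicial set $K$ and every diffeological space $X$.*

We prove this theorem in full. The further results of [P], on non-concrete sheaves, are not our subject.

**Previous proofs.** The only proof of (a) that I know is [P, §6]. It enlarges the diffeology of a 3-horn by a loop that oscillates between two faces at every point of a Cantor set. It rules out a smooth null-homotopy by a local-degree argument, which uses regular values, finite covers of the homotopy, and two rounds of discarding special points. It then passes to the singular complex by the comparison theorem for smooth and simplicial homotopy groups [BBP].

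For (b), the proof of [P, Theorem 7.8] is written out for presheaves, where $S$ preserves colimits, and the diffeological case is said to be analogous. That case needs a further argument: on $\mathsf{Diff}$, the functor $S$ need not send a cell attachment to a homotopy pushout. The equivalence can also be deduced by combining Kihara's model structure for a different cosimplicial object [K1], his Quillen equivalence [K2], and his comparison of singular complexes [K3].

**What is new.** For (a), we keep Pavlov's idea of adding an oscillating curve to a horn, but one point of oscillation suffices. We detect the resulting loop by a cocycle defined directly on the singular complex. This removes the Cantor set, the degree argument and the comparison theorem. The only topological input is $H^1(\mathbb R^n;\mathbb Z)=0$.

For (b), we give a direct argument that handles sheafification and concretization together. It needs no auxiliary model structure, Bousfield localization or nerve theorem.

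No result of [P], [BBP] or [K1–K3] is used below. Both parts use that $S\mathbb R^n$ is contractible. This holds because a smooth contraction $\mathbb R^n\times A^1\to\mathbb R^n$ gives a simplicial contraction
$$S\mathbb R^n\times\Delta^1\to S\mathbb R^n\times SA^1\to S\mathbb R^n.$$

## 2. Proof of (a)

Put $\varphi(t)=e^{-1/t}$ and $g(t)=e^{-1/t}\sin(\pi/t)$ for $t>0$, and $\varphi(t)=g(t)=0$ for $t\le0$. Both functions are smooth. Let $C\subset\mathbb R^3$ be the image of the curve
$$c(t)=\bigl(t,\ \varphi(g(t)),\ \varphi(-g(t))\bigr).$$
At most one of the last two coordinates is nonzero, so $C\subset\{xyz=0\}$.

Let $F$ be the set $\{xyz=0\}$ with the following diffeology: *a plot is a smooth map to $\mathbb R^3$ that locally lands either in one coordinate plane or in $C$.*

Let $\chi:\mathbb R^3\to\mathbb Z$ be the indicator function of $\{x>0\}$. Then
$$\chi\text{ is constant on every connected subset of }C\text{ that lies in one coordinate plane.}\tag{1}$$
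Indeed, a connected subset of $C$ on which $\chi$ takes both values contains an arc $c((0,\varepsilon))$. Such an arc lies in no coordinate plane, because $g$ takes both signs on $(0,\varepsilon)$.

**Proposition 1.** $H_1(SF;\mathbb Z)\ne0$.

*Proof.* We count, with signs, how often a path passes through the origin along $C$.

Let $p:A^n\to F$ be smooth. Let $U$ be the set of points near which $p$ lands in one coordinate plane, and $V$ the set of points near which $p$ lands in $C$. These open sets cover $A^n$. By (1), $\chi p$ is locally constant on $U\cap V$.

Call a function $\lambda:A^n\to\mathbb Z$ a *counter* for $p$ if each point has a neighbourhood on which either

* $p$ lands in one coordinate plane and $\lambda$ is constant, or
* $p$ lands in $C$ and $\lambda-\chi p$ is constant.

Counters exist. By the Mayer–Vietoris sequence
$$H^0(U)\oplus H^0(V)\to H^0(U\cap V)\to H^1(A^n)=0,$$
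there are locally constant functions $\mu:U\to\mathbb Z$ and $\nu:V\to\mathbb Z$ with $\mu-\nu=\chi p$ on $U\cap V$. Take $\lambda=\mu$ on $U$ and $\lambda=\nu+\chi p$ on $V$.

Since $\chi p$ is locally constant on $U\cap V$, the difference of two counters for $p$ is locally constant, hence constant. So for a 1-simplex $\gamma:A^1=\mathbb R\to F$ with counter $\lambda$, the integer
$$w(\gamma)=\lambda(1)-\lambda(0)$$
is well defined.

A counter for a 2-simplex $p$ restricts to a counter for each face. If its values at the vertices are $\lambda_0,\lambda_1,\lambda_2$, then
$$w(\partial p)=(\lambda_2-\lambda_1)-(\lambda_2-\lambda_0)+(\lambda_1-\lambda_0)=0.$$
Thus $w$ is a cocycle on $SF$.

The 1-simplices $c$ and $e(t)=(t,0,0)$ both run from $(0,0,0)$ to $(1,0,0)$. They have counters $\chi c$ and $0$ respectively. Hence $w$ takes the value $1$ on the cycle $c-e$. ∎

*Proof of (a).* Suppose the model structure exists. Factoring $F\to *$ gives a weak equivalence $j:F\to Y$ such that $SY$ is a Kan complex.

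Identify $A^3$ with $\mathbb R^3$ by $(u_1,u_2,u_3)$. The restrictions of $j$ to the three coordinate planes form a horn $\Lambda^3_0\to SY$. A filler is a smooth map $J:\mathbb R^3\to Y$ that agrees with $j$ on these planes, hence at every point of $F$.

So $j$ is the composite of the smooth inclusion $F\to\mathbb R^3$ with $J$. Since $S\mathbb R^3$ is contractible, $Sj$ induces zero on $H_1$. But it also induces an isomorphism, contradicting Proposition 1. ∎

## 3. Proof of (b)

### 3.1. Factoring the unit

Give $A^n$ the coordinates $t_j=u_0+\dots+u_{j-1}$ for $1\le j\le n$. In these coordinates, every component of a cosimplicial operator $\alpha_*:A^m\to A^n$ is one of $0,t_1,\dots,t_m,1$. The same formulas therefore make $[n]\mapsto B^n$ a cosimplicial set for any set $B$ with two marked elements $0,1$. For a simplicial set $K$, put
$$K[B]=\Bigl(\coprod_n K_n\times B^n\Bigr)\Big/\bigl((\alpha^*\sigma,t)\sim(\sigma,\alpha_*t)\bigr).$$
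Any map $\psi:B\to B'$ preserving $0$ and $1$ induces a well-defined map
$$\psi_*:K[B]\to K[B'],\qquad [\sigma;t_1,\dots,t_n]\mapsto[\sigma;\psi(t_1),\dots,\psi(t_n)].$$
This is an analogue of the familiar action of self-maps of the interval on geometric realizations; see [D].

We use two instances of this construction.

* $K[\mathbb R]$ is the underlying set of $|K|$. By the description of colimits in $\mathsf{Diff}$, a map from a manifold to $|K|$ is smooth exactly when it locally has the form $x\mapsto[\sigma;f_1(x),\dots,f_n(x)]$ with smooth real functions $f_j$. Call $(\sigma,f)$ a *presentation* of the map.
* The sets $(QK)_m=K[C^\infty(A^m,\mathbb R)]$ form the simplicial set $QK=\operatorname{colim}_{\Delta^n\to K}SA^n$.

The unit factors as
$$K\xrightarrow{\ \iota\ }QK\xrightarrow{\ q\ }S|K|,$$
where $q[\sigma;f_1,\dots,f_n]$ is the map presented by $(\sigma,f)$. The first map is handled by the standard skeletal induction, as in the presheaf case of [P].

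**Lemma 2.** *The map $\iota$ is a weak equivalence.*

*Proof.* The functor $Q$ preserves colimits, and $Q\Delta^n=SA^n$ is contractible. The map $Q\partial\Delta^n\to Q\Delta^n$ is injective. Indeed, $\partial\Delta^n$ consists of its facets glued along their pairwise intersections, and the corresponding subcomplexes $S\{u_i=0\}$ of $SA^n$ meet exactly in the subcomplexes $S\{u_i=u_k=0\}$.

Thus $Q$ sends the pushout that attaches the $n$-cells of $K$ to a homotopy pushout. Induction on dimension and the gluing lemma prove the claim for finite-dimensional $K$. The general case follows because weak equivalences of simplicial sets are closed under filtered colimits. ∎

### 3.2. A standard criterion

A *complex* means an ordered simplicial complex, viewed as a simplicial set. A map out of a complex is given by its values on the nondegenerate simplices, subject only to compatibility with faces. For a pair of complexes $L_0\subset L$, write $(L',L_0')$ for an iterated barycentric subdivision. The iterated last-vertex map $\ell:(L',L'_0)\to(L,L_0)$ realizes to a homotopy equivalence of pairs.

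A *square* for a simplicial map $q:X\to Y$ is a pair of maps $a:L_0\to X$ and $b:L\to Y$ with $qa=b|_{L_0}$. It is *solvable* if some $d:L\to X$ satisfies $d|_{L_0}=a$ and $qd=b$.

**Lemma 3.** *Suppose that for every square $(a,b)$ with $L$ finite, there is a subdivision such that $(a\ell,b\ell)$ is homotopic through squares to a solvable square. Then $q$ is a weak equivalence.*

*Proof.* Forgetting the degeneracies of a simplicial set gives a $\Delta$-complex of the same homotopy type [RS, Proposition 2.1]. The second barycentric subdivision of a $\Delta$-complex is a complex [H, §2.1, Exercise 23]. These constructions are natural and preserve inclusions. Apply them to the inclusion of $X$ in the mapping cylinder of $q$. This gives a pair of complexes $(M,M_0)$ and a square whose maps $M_0\to X$ and $M\to Y$ are weak equivalences.

By compactness, every relative homotopy class of $q$ therefore comes from a square on a finite subpair of $(M,M_0)$. By hypothesis it is freely homotopic to a class coming from a solvable square, so it is trivial. The case $(L,L_0)=(\Delta^0,\emptyset)$ gives surjectivity on $\pi_0$. ∎

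### 3.3. The approximation

**Proposition 4.** *The map $q:QK\to S|K|$ is a weak equivalence.*

*Proof.* We verify the hypothesis of Lemma 3. Let $(a,b)$ be a square with $L$ finite. View $L$ as a compact polyhedron in a Euclidean space, and write $A^\rho$ for the affine span of a simplex $\rho$.

The map $b$ is a family of smooth maps $b_\rho:A^\rho\to|K|$, compatible with faces. In particular it assigns a point $b(p)\in K[\mathbb R]$ to each point $p$ of the polyhedron. The map $a$ is a compatible family of elements $a_\rho\in K[C^\infty(A^\rho,\mathbb R)]$, for $\rho\in L_0$, with $qa_\rho=b_\rho$.

**Step 1: cut-off functions.** By Lebesgue's lemma, a fine enough subdivision of $L$ has the following property. For each of its simplices $\kappa$, with $\rho$ the smallest simplex of $L$ containing $\kappa$, the map $b_\rho$ has a presentation $(\sigma^\kappa,f^\kappa)$ on a neighbourhood of $\kappa$ in $A^\rho$. Fix these presentations. When $\rho\in L_0$, use a representative of $a_\rho$.

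At a point $p$ of the polyhedron there are only finitely many numbers $f^\kappa_j(p)$ with $p\in\kappa$. Choose a smooth function $\psi^p:\mathbb R\to\mathbb R$ that fixes $0$ and $1$ and is constant near each of these numbers. Then $p$ has an open neighbourhood $O_p$ such that $\psi^p\circ f^\kappa_j$ is constant on $O_p\cap\kappa$ for all $\kappa$ and $j$.

Subdivide further, to $L'$, so that the closed star of each vertex $v$ lies in some $O_p$. Let $\psi_v$ be the corresponding function $\psi^p$. Each simplex $\tau=(v_0,\dots,v_m)$ of $L'$ inherits a presentation $(\sigma,f)$ from the smallest $\kappa$ containing it, and
$$\psi_{v_i}\circ f_j\ \text{ is constant on }\tau\text{ for all }i,j.\tag{2}$$

**Step 2: the lift.** For such a simplex $\tau$, define
$$\Psi_\tau:\mathbb R\to C^\infty(A^m,\mathbb R),\qquad \Psi_\tau(t)(u)=\sum_i u_i\,\psi_{v_i}(t).$$
This map preserves $0$ and $1$. Choose a point $p\in\tau$ and put
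$$d(\tau)=(\Psi_\tau)_*\,b(p)=[\sigma;\Psi_\tau(f_1(p)),\dots,\Psi_\tau(f_n(p))]\in(QK)_m.$$
The first expression involves no presentation. By (2), the second does not depend on $p$. Taking $p$ in a face of $\tau$ and using the first expression shows that $d$ commutes with face maps. So $d$ is a simplicial map $L'\to QK$.

**Step 3: the homotopy.** Let $\rho$ be the smallest simplex of $L$ containing $\tau$. For $(u,s)\in A^m\times\mathbb R$, put
$$h(u,s)=(1-s)\sum_i u_i\,\ell(v_i)+s\,\frac{\sum_i u_i^2\,v_i}{\sum_i u_i^2}\ \in A^\rho,$$
$$\theta_{u,s}(t)=(1-s)\,t+s\,\Psi_\tau(t)(u).$$
Note that $h(u,1)\in\tau$, and that $\theta_{u,s}:\mathbb R\to\mathbb R$ fixes $0$ and $1$. Define
$$H_\tau(u,s)=(\theta_{u,s})_*\,b_\rho(h(u,s))\in|K|.$$
This map is smooth. A local presentation of $b_\rho$ gives one of $H_\tau$ by applying to each of its functions the substitution
$$f_j\longmapsto\bigl((u,s)\mapsto\theta_{u,s}(f_j(h(u,s)))\bigr).\tag{3}$$

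Substitution (3) is also a map $C^\infty(A^\rho,\mathbb R)\to C^\infty(A^m\times\mathbb R,\mathbb R)$ preserving $0$ and $1$. If $\tau\in L'_0$, it therefore sends $a_\rho$ to a well-defined element
$$\widetilde H_\tau\in K[C^\infty(A^m\times\mathbb R,\mathbb R)],$$
whose representatives present $H_\tau$.

Setting $u_i=0$ deletes $v_i$ from the formulas for $h$ and $\theta$. So both families $H_\tau$ and $\widetilde H_\tau$ are compatible with faces. Pull them back along the affine maps $A^k\to A^m\times\mathbb R$ given by the simplices of $\Delta^m\times\Delta^1$. This gives simplicial homotopies
$$H:L'\times\Delta^1\to S|K|,\qquad\widetilde H:L'_0\times\Delta^1\to QK,$$
and $q\widetilde H$ is the restriction of $H$. That is, they form a homotopy through squares.

At $s=0$ the square is $(a\ell,b\ell)$. At $s=1$ we have $h(u,1)\in\tau$, so we may use the presentation from Step 1. By (2), substitution (3) then sends $f_j$ to $\Psi_\tau(f_j(p))$ for any $p\in\tau$. Hence the square at $s=1$ is $(d|_{L'_0},qd)$, which is solvable. ∎

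*Proof of (b).* By Lemma 2 and Proposition 4, every unit map $\eta_K:K\to S|K|$ is a weak equivalence. Naturality of $\eta$ shows that $|-|$ preserves weak equivalences, and $S$ preserves them by definition. The triangle identity $S\varepsilon_X\circ\eta_{SX}=\mathrm{id}$ shows that every counit map $\varepsilon_X:|SX|\to X$ is a weak equivalence.

Two functors that preserve weak equivalences, and are mutually inverse up to natural weak equivalence, induce equivalences of simplicial localizations [DK, §3]. So $S$ and $|-|$ are Dwyer–Kan equivalences. ∎

**Remark.** Both proofs also apply to concrete presheaves, the prediffeological spaces of [P]. Section 2 needs only that maps into $Y$ are determined by their values on points. In Section 3 all presentations become global, and substitution (3) preserves global presentations.
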